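\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Relativistic Euler equations]{Singularity formation without strong compression in the relativistic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic Euler equations, singularity formation, large data, far-field vacuum, rigidity}
\subjclass[2020]{35Q31, 35Q75, 35B44, 35L67}

\begin{abstract}
We study which large data for the (1+1)-dimensional relativistic Euler equations generate global $C^1$ solutions. For a non-isentropic polytropic gas, Athanasiou, Bayles-Rea and Zhu proved that a sufficiently strong compression causes blow-up. We obtain a result with no threshold, for all bounded $C^1$ data with entropy of finite total variation, far-field vacuum included. The data of a global solution must converge as $x\to\pm\infty$, and the Riemann problem formed by the two limits must be free of shocks. If the pressure and the velocity have the same limits at both ends, the solution is global if and only if they are constant. We also give a blow-up criterion that involves no derivatives and has an optimal constant, and a pointwise criterion that needs neither a lower bound on the density nor a restriction on the size of the data. For isentropic flow we prove Lax's dichotomy for general genuinely nonlinear pressure laws. The main tool is that, in a global solution, the limits of the Riemann variables along characteristics are monotone.
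\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In units where the speed of light is $1$, plane motions of a relativistic perfect fluid obey
\begin{equation}\label{euler}
\begin{cases}
\displaystyle \partial_t\Big(\frac{\rho+Pu^2}{1-u^2}\Big)+\partial_x\Big(\frac{(\rho+P)u}{1-u^2}\Big)=0,\\[3mm]
\displaystyle \partial_t\Big(\frac{(\rho+P)u}{1-u^2}\Big)+\partial_x\Big(\frac{(\rho+P)u^2}{1-u^2}+P\Big)=0,\\[3mm]
\partial_tS+u\,\partial_xS=0 .
\end{cases}
\end{equation}
Here $\rho$ is the mass--energy density, $u$ the velocity, $S$ the entropy and $P=P(\rho,S)$ the pressure.

For genuinely nonlinear, uniformly strictly hyperbolic $2\times2$ systems, Lax \cite{Lax} showed that
\begin{equation}\label{lax}
\textit{the $C^1$ solution is global}\iff\textit{the data contain no compression.}
\end{equation}
For larger systems, breakdown from small data was proved by John \cite{John} and Liu \cite{Liu}. Large data in gas dynamics raise two further difficulties. Strict hyperbolicity degenerates as the density tends to zero, and a varying entropy reflects sound waves.

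For the classical Euler equations, Chen--Pan--Zhu \cite{CPZ} overcame the first difficulty by a time-dependent lower bound on the density. Chen \cite{C17} improved this bound to the order $1/t$, and Chen--Chen--Zhu \cite{CCZ} allowed a far-field vacuum. See also \cite[\S3]{CY}, where the removal of Lax's no-vacuum hypothesis for the $p$-system is attributed to Young. For varying entropy, the results of \cite{C11,CYZ,CPZ,CCZ} require a compression stronger than some threshold. The equivalence \eqref{lax} then fails: Pan--Zhu \cite{PZ} found data without compression that blow up, and \cite{CCZ} contains a global Lipschitz solution with a weak initial compression. The work closest in aim to our main theorem is that of Chen--Young \cite{CY}. They assume that the entropy is monotone and that the data are constant outside a compact set. They prove that a global shock-free solution either stops interacting in finite time or contains an asymptotic vacuum, and they relate the vacuum to the far-field Riemann problem.

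For \eqref{euler}, Ruan--Zhu \cite{RZ} constructed global isentropic solutions from data without compression, and Athanasiou--Zhu \cite{AZ} proved \eqref{lax} for uniformly positive density. Blow-up by averaged quantities is treated in \cite{PS}, and \cite{AS} surveys shock formation. The strongest large-data results known to us are those of Athanasiou--Bayles-Rea--Zhu \cite{ABZ}. Their Theorem~2.1 is \eqref{lax} for $P=k^2\rho^\gamma$, with far-field vacuum, under a global $C^1$ bound and a bound on the oscillation of the Riemann invariants. Their Theorem~2.2 states that strong compression causes blow-up for a non-isentropic polytropic gas. It assumes that $\inf\rho_0>0$, that $S_0$ is bounded in $C^2$ and has finite variation, and that the data satisfy a size restriction (their Assumption~2.3).

We improve both theorems, in the following three directions.

\smallskip\noindent{\rm (i)} \emph{Isentropic flow.} We prove \eqref{lax} for general genuinely nonlinear pressure laws. For $P=k^2\rho^\gamma$, no global hypothesis on the data remains (Theorem~\ref{T1}).

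\smallskip\noindent{\rm (ii)} \emph{Non-isentropic flow without a threshold.} This is the main result (Theorem~\ref{T2}). We determine a necessary far-field condition for global existence. When the far-field pressures and velocities agree, we obtain a necessary and sufficient condition: the flow must be in mechanical equilibrium. Thus every nontrivial localized disturbance of an equilibrium breaks down, however weak it is and however large the variation of the entropy. No rate of decay is assumed. We do not know of such a statement for the classical equations either.

\smallskip\noindent{\rm (iii)} \emph{Non-isentropic flow with compression.} We give a criterion with an optimal constant that involves no derivatives (Theorem~\ref{T3}). We also remove the density lower bound, the global derivative bounds and the size restriction from the strong compression theorem (Theorem~\ref{T4}).

\smallskip
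None of our blow-up proofs uses a global lower bound on the density. Instead we show that, in a global solution, the limit of each Riemann variable along its characteristics is a nondecreasing function of the starting point. Several tools are borrowed. The integrating factor is Lax's \cite{Lax}, and the decoupled Riccati equation is a frame-independent form of those in \cite{C11,ABZ}. The maximum principle of Section~3 adapts \cite{C17}. Integration in the mass variable, with a separate treatment of characteristics that cross only finite mass, comes from \cite{CCZ}; see also \cite{CY}. Entropies defined by Goursat data go back to Serre \cite{Serre}, and the relative energy method is standard \cite{Daf}.

Section~2 fixes notation and states the results. Sections~3 and~4 treat the $2\times2$ and the $3\times3$ system. Two appendices contain the thermodynamic identities and the gradient equations.

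\section{Main results}

The following notation serves both systems. Put $u=\tanh\ph$ and $\mu=\rho+P$, and let $a=\sqrt{\partial_\rho P}$ be the sound speed. Define
\begin{gather*}
D=\cosh\ph\,\partial_t+\sinh\ph\,\partial_x,\qquad X=\sinh\ph\,\partial_t+\cosh\ph\,\partial_x,\\
L_\pm=D\pm aX=j_\pm(\partial_t+\lambda_\pm\partial_x),\qquad j_\pm=\cosh\ph\pm a\sinh\ph,\qquad \lambda_\pm=\frac{u\pm a}{1\pm ua}.
\end{gather*}
Let $F=\int a\,\dd\rho/\mu$, the integral being taken at fixed entropy. The Riemann variables are
\[
z=\ph+F,\qquad w=\ph-F .
\]
In both cases below, $a$ is a function of $F$ alone. We set
\[
\kappa=\frac{\dd a}{\dd F},\qquad g=\frac{1-a^2+\kappa}{2},\qquad \nu=\Big(\frac a\mu\Big)^{1/2}.
\]
Then $\partial_z\lambda_+=g/j_+^2$, so genuine nonlinearity means $g>0$. A subscript $0$ denotes initial values.

\begin{definition}
A \emph{$C^1$ solution} is a $C^1$ function that satisfies the equations and the initial conditions pointwise, with $\rho>0$, $|u|<1$ and $a<1$. It is \emph{global} if it is defined on $[0,\infty)\times\R$.
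\end{definition}

\subsection{Isentropic flow}
\subsubsection{Basic setup}
Consider the first two equations of \eqref{euler} with $P=P(\rho)$, for $\rho$ in an interval $(0,\rho_*)$ with $\rho_*\le\infty$. Put
\[
n=\exp\int\frac{\dd\rho}{\mu},\qquad \alpha=\frac{z_x}{j_+},\qquad \beta=\frac{w_x}{j_-}.
\]

\subsubsection{Main result}
\begin{assumption}\label{A1}
The pressure is $C^2$ on $(0,\rho_*)$, with
\[
P(0+)=0,\qquad 0<P'<1,\qquad (\rho+P)P''+2P'(1-P')>0 .
\]
The data are $C^1$, with $0<\rho_0<\rho_*$ and $|u_0|<1$. If $F$ is unbounded on $(0,\rho_*)$, then $z_0$ and $w_0$ are bounded.
\end{assumption}

The last inequality for $P$ is the condition $g>0$.

\begin{theorem}\label{T1}
Under Assumption~\ref{A1}, a global $C^1$ solution exists if and only if $z_0'\ge0$ and $w_0'\ge0$ on $\R$. Moreover, if $\alpha_0/n_0\le K_0$ and $\beta_0/n_0\le K_0$ with $K_0\geq0$, then every $C^1$ solution satisfies $1/n\le1/n_0+K_0t$ along each particle path.
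\end{theorem}

For $P=k^2\rho^\gamma$ with $\gamma>1$, let $\rho_*$ be the density at which $P'=1$. Then $F$ is bounded, and the theorem applies to all $C^1$ data with $0<\rho_0<\rho_*$ and $|u_0|<1$. For $\gamma<3$, the rate $1/t$ improves the rate $t^{-4/(3-\gamma)}$ of \cite{AZ}.

\subsection{Non-isentropic flow}
\subsubsection{Basic setup}
As in \cite{ABZ}, let $n$ be the rest-mass density and
\begin{equation}\label{eos}
P=(\gamma-1)n^\gamma e^{(\gamma-1)S/R},\qquad \rho=n+\frac{P}{\gamma-1},\qquad\gamma>1,\quad R>0 .
\end{equation}
We normalize $F=0$ at $\rho=0$, and put
\[
s=\frac S{\gamma R},\qquad e^{\ell}=\gamma^{\frac1{\gamma-1}}\Big(\frac P{\gamma-1}\Big)^{1/\gamma},\qquad h=\frac\mu n .
\]
By Appendix~\ref{appA}, $h$, $a$ and $F$ depend only on $\ell+s$. Writing $F=F(\ell+s)$ and $F(-\infty)=0$, we have
\begin{equation}\label{thermo}
\begin{gathered}
h=1+e^{(\gamma-1)(\ell+s)}=\cosh^2\frac{\sqrt{\gamma-1}\,F}2,\qquad F'=a,\\
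a=\sqrt{\gamma-1}\,\tanh\frac{\sqrt{\gamma-1}\,F}2,\qquad \kappa=\frac{\gamma-1}{2h}.
\end{gathered}
\end{equation}
The condition $a<1$ reads $F<F_*$, where $F_*=\infty$ exactly when $\gamma\le2$. In all cases
\[
0<a<a_*:=\min\{1,\sqrt{\gamma-1}\}.
\]

The mass coordinate $m$ is defined by $\dd m=n(\cosh\ph\,\dd x-\sinh\ph\,\dd t)$ and $m(0,0)=0$. It ranges over an interval $(m_-,m_+)$, which may be bounded. The entropy is a function $s(m)$ fixed by the data, and $s'$, $s''$ denote its derivatives in $m$.

\subsubsection{Main results}
\begin{assumption}\label{A2}
The data $(\rho_0,u_0,S_0)$ are $C^1$, with $\rho_0>0$ and $a_0<1$ on $\R$, and
\[
\sup\rho_0<\infty,\qquad\sup|u_0|<1,\qquad\TV(S_0)<\infty .
\]
\end{assumption}

When the data have limits as $x\to\pm\infty$, we mark the limiting values by a subscript $\pm$. A vacuum limit corresponds to $\ell_\pm=-\infty$.

\begin{theorem}\label{T2}
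Let Assumption~\ref{A2} hold.
\begin{enumerate}
\item[(i)] If a global $C^1$ solution exists, then $(\rho_0,u_0,S_0)$ has limits as $x\to\pm\infty$. With $\ell_{\min}=\min\{\ell_-,\ell_+\}$, they satisfy
\begin{equation}\label{far}
\ph_+-\ph_-\ \ge\ \sum_{\pm}\big[F(\ell_\pm+s_\pm)-F(\ell_{\min}+s_\pm)\big].
\end{equation}
\item[(ii)] Suppose that $(P_0,u_0)$ tends to the same limit $(\bar P,\bar u)$ at both ends, where $\bar P\ge0$. Then a global $C^1$ solution exists if and only if $P_0$ and $u_0$ are constant.
\item[(iii)] Conversely, any two states with $|u_\pm|<1$ and $a_\pm<1$ that satisfy \eqref{far} and $z_->w_+$ are the limits of the data of some global $C^1$ solution.
\end{enumerate}
\end{theorem}

Inequality \eqref{far} says that the Riemann problem for the two limits is solved without shocks, and $z_->w_+$ says that its solution contains no vacuum. As examples, there is no global solution if $u_0$ or $P_0$ is periodic and nonconstant. Nor is there one if $\rho_0\in L^1(\R)$, unless the limits $u_\pm$ exist and $u_+>u_-$.

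\begin{theorem}\label{T3}
Let Assumption~\ref{A2} hold. There is no global $C^1$ solution if, for some $x_1<x_2$,
\begin{align*}
z_0(x_1)-z_0(x_2)&>a_*\TV\big(s_0;[x_1,\infty)\big)\\
\text{or}\qquad w_0(x_1)-w_0(x_2)&>a_*\TV\big(s_0;(-\infty,x_2]\big).
\end{align*}
For every $\gamma>1$, the statement is false if $a_*$ is replaced by a smaller constant.
\end{theorem}

For the pointwise criterion, define the gradient variables and two functions of $(\ell,s)$:
\[
\alpha=\frac{z_x-as_x}{j_+},\quad \beta=\frac{w_x+as_x}{j_-},\quad A=\frac g{\nu an},\quad B=\frac12\int_{-\infty}^{\ell}\kappa\nu an\,\dd\ell .
\]
Put $r_+=\nu\alpha+Bs'$ and $r_-=\nu\beta-Bs'$. Let
\begin{gather*}
F^\sharp=\min\Big\{F_*,\ \tfrac12\big(\sup z_0-\inf w_0+a_*\TV(s_0)\big)\Big\},\\
K=\sup\Big(B+\frac{1+\kappa}A+\sqrt{\frac{|B_s|}A}+\sqrt{\frac BA}\Big),
\end{gather*}
where the supremum is over $F\le F^\sharp$ and $\inf s_0\le s\le\sup s_0$. It is finite by \eqref{AB} below. For $x_*\in\R$ and $m_*=m(0,x_*)$, set
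\[
N_\pm(x_*)=K\inf_{\delta>0}\Big(\frac1\delta+\sup_{0\le\pm(m-m_*)\le\delta}\big(|s'(m)|+|s''(m)|^{1/2}\big)\Big).
\]

\begin{theorem}\label{T4}
Let Assumption~\ref{A2} hold and let $S_0\in C^2(\R)$. If
\[
r_+(0,x_*)<-N_+(x_*)\qquad\text{or}\qquad r_-(0,x_*)<-N_-(x_*)
\]
at some point $x_*$, then there is no global $C^1$ solution.
\end{theorem}

The thresholds are always finite, and $N_+(x_*)=0$ if $S_0$ is constant on $[x_*,\infty)$. Our variables $r_\pm$ are normalized differently from those of \cite{ABZ}, and we do not compare the two thresholds numerically.

\begin{remark}[Meaning of breakdown]\label{break}
We use the classical local theory \cite[Chapter~1]{LY}. It gives a unique $C^1$ solution in a domain of determinacy, for a time depending only on the $C^1$ norm of the data and on a compact set of admissible states containing their values. All speeds are less than $1$, so the triangles $\Delta_L=\{t\ge0,\ |x|+t\le L\}$ are such domains. In them $z$ and $w$ are bounded, by \eqref{Linf} below. A bound on $u_x$ keeps $n\cosh\ph$ away from zero and bounds $S_x$.

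Hence, if there is no global solution, then in some $\Delta_L$ and at a finite time either $|\rho_x|+|u_x|$ becomes unbounded, or the density reaches the upper end of the admissible range. For \eqref{eos}, the second alternative is impossible when $F^\sharp<F_*$. In particular, \emph{for $1<\gamma\le2$ the breakdown in Theorems~\ref{T2}--\ref{T4} is always a gradient blow-up}. In Theorem~\ref{T1} the second alternative is impossible when $\sup z_0-\inf w_0<2F(\rho_*)$, which is the condition imposed in \cite{ABZ}.
\end{remark}

\begin{remark}
If \eqref{far} holds and $(P_-,u_-)\ne(P_+,u_+)$, the far field does not in general decide the outcome. Indeed, the data in Theorem~\ref{T2}(iii) can be changed on a compact set so that Theorem~\ref{T3} applies. In this range we obtain sufficient conditions for breakdown, but no characterization.
\end{remark}

\section{Singularity formation in the $2\times2$ system}

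\subsection{Preliminaries}\label{prelim}
This subsection applies to both systems. In the isentropic case we put $\ell=\ln n$ and $s=0$. By Appendix~\ref{appA},
\begin{equation}\label{char}
L_+z=aL_+s,\qquad L_-w=-aL_-s,\qquad Dm=0,\qquad L_\pm m=\pm an .
\end{equation}
Let $\Gamma^+_\xi$ be the forward characteristic from $(0,\xi)$, and $\Gamma^-_b$ the backward characteristic from $(0,b)$. Along them
\[
\frac{\dd m}{\dd t}=\pm\Lambda_\pm,\qquad \Lambda_\pm=\frac{an}{j_\pm}>0 .
\]
Characteristics of the same family do not meet, and each point lies on one of each family. Thus $\xi$ and $b$ are functions on spacetime. As $t$ increases, $\xi$ decreases along particle paths and backward characteristics, while $b$ increases along particle paths and forward characteristics.

The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two families and sends $(z,w,\alpha,\beta)$ to $(-w,-z,\beta,\alpha)$. We therefore prove most statements for one family only.

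In the rest of this section the flow is isentropic. Appendix~\ref{appB} gives, for $C^1$ solutions,
\begin{equation}\label{isen}
L_+(\nu\alpha)=-\frac g\nu(\nu\alpha)^2,\qquad L_+\frac\alpha n=g\alpha\Big(\frac\beta n-\frac\alpha n\Big),\qquad D\frac1n=\frac{\alpha+\beta}{2n}.
\end{equation}

\subsection{A maximum principle}
\begin{lemma}\label{maxp}
If $\alpha/n$ and $\beta/n$ are at most $K_0\ge0$ on the base of $\Delta_L$, then they are at most $K_0$ in $\Delta_L$ as long as the solution exists.
\end{lemma}
\begin{proof}
Let $K_1>K_0$. Suppose that one of the two quantities, say $\alpha/n$, reaches $K_1$ for the first time at some point. On a short piece of forward characteristic ending there, $\alpha>0$ and $\beta/n\le K_1$. So \eqref{isen} gives
\[
L_+(K_1-\alpha/n)\ge-g\alpha\,(K_1-\alpha/n),
\]
and $K_1-\alpha/n$ cannot reach zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
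The density bound follows from Lemma~\ref{maxp} and the last identity in \eqref{isen}, since $\cosh\ph\ge1$.

\emph{Sufficiency.} Let $z_0',w_0'\ge0$ and fix $L$. By \eqref{isen} and Lemma~\ref{maxp}, $0\le\alpha/n,\beta/n\le K_0(L)$ in $\Delta_L$. Hence $n$ is nonincreasing along particle paths and bounded below in $\Delta_L$. Since $\mu\le2\rho$, we have $n\to0$ as $\rho\to0$. So $\rho$ stays in a compact subset of $(0,\rho_*)$. Also $z$, $w$, $z_x$ and $w_x$ are bounded. The solution therefore extends to all of $\Delta_L$, and $L$ is arbitrary.

\emph{Necessity.} Suppose that the solution is global and $z_0'(x_*)<0$. Let $\mathcal I$ be the range of $F$ on $(0,\rho_*)$, an open interval. Choose $x_1<x_*<x_2$ with $z_0(x_1)>z_0(x_*)>z_0(x_2)$. Take them so close together that $(z_0(x)-w_0(b))/2$ lies in a compact subset of $\mathcal I$ for all $x,b\in[x_1,x_2]$. By Assumption~\ref{A1}, $F$ and $\ph=z-F$ are bounded along every forward characteristic.

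A backward characteristic with $b\ge x_2$ crosses $\Gamma^+_{x_2}$ before it can meet $\Gamma^+_{x_1}$. Between the two crossings, $F$ increases by $(z_0(x_1)-z_0(x_2))/2$. So on $\Gamma^+_{x_1}$ the function $F$ is bounded below by an element of $\mathcal I$. Now $an$ increases with $F$, because
\[
\frac{\dd\ln(an)}{\dd F}=\frac{1+\kappa}a=\frac{2g+a^2}a>0 .
\]
Thus $\Lambda_+$ has a positive lower bound on $\Gamma^+_{x_1}$, and $m\to\infty$ along this curve. Consequently it meets every $\Gamma_b^-$ with $b>x_1$.

It follows that $(z_0(x_i)-w_0(b))/2\in\mathcal I$ for $i=1,2$ and all $b\ge x_2$. The intermediate value $(z_0(x_*)-w_0(b))/2$ therefore stays at a fixed distance from $\R\setminus\mathcal I$. So the states on $\Gamma^+_{x_*}$ lie in a compact set of admissible states, and \eqref{isen} gives
\[
\frac{\dd}{\dd t}(\nu\alpha)\le-c\,(\nu\alpha)^2\qquad\text{along }\Gamma^+_{x_*},
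\]
with $c>0$. Since $\alpha(0,x_*)<0$, this is incompatible with global existence. \qed

\section{Singularity formation in the $3\times3$ system}

Assumption~\ref{A2} holds throughout this section. The argument has four parts.
\begin{enumerate}
\item In \S\ref{s41} we obtain uniform bounds and a consequence of momentum conservation.
\item In \S\ref{s42} we prove that the limits of the Riemann variables are monotone. Theorems~\ref{T3} and~\ref{T4} follow in \S\ref{s43}.
\item In \S\ref{s44} we show that an incoming rarefaction arrives as a long plateau, and that a long plateau passes through any entropy profile.
\item In \S\ref{s45} and \S\ref{s46} we compare the transmitted wave with the monotone limits, and prove Theorem~\ref{T2}.
\end{enumerate}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\gamma$ and the bounds in Assumption~\ref{A2}. We write $f_1\approx f_2$ for $cf_1\le f_2\le Cf_1$, and we use $(t,m)$ as coordinates.

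\subsection{Uniform bounds}\label{s41}
Put $V_-(m)=\TV(s;(m_-,m])$ and $V_+(m)=\TV(s;[m,m_+))$. Then $V_\pm(m)\to0$ as $m\to m_\pm$. Since $m$ is monotone along characteristics and $a<a_*$, \eqref{char} gives
\begin{equation}\label{Linf}
|z-z_0(\xi)|\le a_*V_-(m),\qquad|w-w_0(b)|\le a_*V_+(m).
\end{equation}
So $\ph$ is bounded and $F\le F^\sharp$. It is here that the relativistic bound on the sound speed is used. With $\sigma=\frac{\gamma+1}{\gamma-1}$, formulas \eqref{thermo} give
\begin{equation}\label{sizes}
a\approx F,\quad h-1\approx F^2,\quad\Lambda_\pm\approx F^\sigma,\quad P\approx F^{\sigma+1},\quad j_\pm\approx g\approx\kappa\approx1 .
\end{equation}
Likewise $\nu an\approx e^{(3\gamma-1)\ell/4}$, and the logarithmic $s$-derivative of $\kappa\nu an$ is bounded. Hence
\begin{equation}\label{AB}
1/A+B+|B_s|\le C\nu an\le CF,\qquad AB\le C .
\end{equation}

From now on we suppose that the solution is global. Let
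\[
v=\frac1{n\cosh\ph},\qquad G=h\sinh\ph,\qquad E=h\cosh\ph-Pv .
\]
Then $x_t=u$ and $x_m=v$, and the conservation laws read
\begin{equation}\label{cons}
v_t-u_m=0,\qquad G_t+P_m=0,\qquad E_t+(Pu)_m=0 .
\end{equation}
By \eqref{char}, $z$ has a limit $z^\infty(\xi)$ along $\Gamma^+_\xi$, and $w$ has a limit $w^\infty(b)$ along $\Gamma_b^-$. Moreover
\begin{equation}\label{tails}
|z-z^\infty(\xi)|\le a_*V_+(m),\qquad|w-w^\infty(b)|\le a_*V_-(m).
\end{equation}
We call a characteristic \emph{confined} if $m$ is bounded along it.

\begin{lemma}\label{mom}
Consider two curves, each a particle path or a confined characteristic, on which $m$ stays in an interval of length $l$. Then the integrals $\int_0^TP\,\dd t$ along them differ by at most $Cl$.

If some characteristic is confined, then $\int_0^\infty P\,\dd t<\infty$ along all such curves, and the time average of $F$ along them tends to zero. In particular, $x/t\to\tanh z^\infty(\xi)$ along a confined $\Gamma^+_\xi$.
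\end{lemma}
\begin{proof}
The form $G\,\dd m-P\,\dd t$ is closed, $G$ is bounded, and $m$ is monotone on each curve. This gives the first statement. On a confined characteristic, $\int P\,\dd t\le C\int\Lambda_\pm\,\dd t<\infty$. The remaining statements follow from $P\approx F^{\sigma+1}$, H\"older's inequality and $|\lambda_+-\tanh z|\le CF$.
\end{proof}

\subsection{Monotonicity of the limiting Riemann variables}\label{s42}
\begin{proposition}\label{mono}
The functions $z^\infty$ and $w^\infty$ are nondecreasing.
\end{proposition}
\begin{proof}
Let $\xi_1<\xi_2$, $\Gamma_i=\Gamma^+_{\xi_i}$ and $z_i=z^\infty(\xi_i)$. Let $m_1\le m_2$ be the limits of $m$ along $\Gamma_1$ and $\Gamma_2$.

Consider a point to the left of $\Gamma_2$ with $m(0,\xi_2)<m<m_2$. The backward characteristic through it starts to the right of $\Gamma_2$. It has therefore crossed $\Gamma_2$ at a mass coordinate in $[m,m_2)$, and $w<z$ at the crossing. By \eqref{char}, at the given point
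\begin{equation}\label{wz2}
w\le z_2+2a_*\TV(s;[m,m_2)).
\end{equation}

\emph{Case 1: $m_1=m_2<\infty$.} The curves have asymptotic speeds $\tanh z_1$ and $\tanh z_2$, by Lemma~\ref{mom}. They do not cross, so $z_1\le z_2$.

\emph{Case 2: $m_1<m_2$.} Take $M<m_2$ larger than $m_1$ and $m(0,\xi_2)$. The particle path $m=M$ lies to the right of $\Gamma_1$, which has asymptotic speed $\tanh z_1$. On this path $u\le\tanh w+CF$, and the time average of $F$ tends to zero. Hence $\limsup_{t\to\infty}w(t,M)\ge z_1$. For large $t$ the point $(t,M)$ is to the left of $\Gamma_2$, so \eqref{wz2} applies. Letting $M\uparrow m_2$ gives $z_1\le z_2$.

\emph{Case 3: $m_1=m_2=\infty$.} Suppose that $z_1-z_2=2\delta_0>0$, and put $\bar z=z_2+\delta_0$. By \eqref{tails}, $z\to z^\infty(\xi)$ uniformly for $\xi\in[\xi_1,\xi_2]$, so $z^\infty$ is continuous on this interval. By \eqref{wz2}, $w\le\bar z-\delta_0/2$ between the two curves for large $t$. In the $(z,w)$-plane, consider the segment
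\[
\Sigma=\{\bar z\}\times\big[\max\{\inf w,\ \bar z-2F_*\},\ \bar z-\delta_0/2\big].
\]
On a small rectangle around $\Sigma$, the speeds $\lambda_\pm(z,w)$ are smooth, $\lambda_+>\lambda_-$ and $\partial_z\lambda_+>0$.

Let $\eta$ solve the linear Goursat problem
\[
(\lambda_+-\lambda_-)\eta_{zw}+(\partial_w\lambda_+)\eta_z-(\partial_z\lambda_-)\eta_w=0
\]
on this rectangle, with the following data. On $z=\bar z$, it is a positive solution of $(\lambda_+-\lambda_-)\eta_w+(\partial_w\lambda_+)\eta=0$. On one line $w=\mathrm{const}$, it is constant. After shrinking the rectangle we have $\eta>0$.

The equation for $\eta$ shows that there is a function $Q$ with $Q_z=\lambda_+\eta_z$ and $Q_w=\lambda_-\eta_w$. Put $\Phi=Q-\lambda_+\eta$. Then $\Phi_w=0$ on $z=\bar z$, and we normalize $Q$ so that $\Phi=0$ there. Also $\Phi_z=-(\partial_z\lambda_+)\eta<0$. By \eqref{char},
\[
\partial_t\eta+\partial_xQ=O(|s_x|)
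\]
in the coordinates $(t,x)$, wherever the solution takes values in the rectangle.

For small $\delta>0$, choose $\xi_1'<\xi_2'$ in $[\xi_1,\xi_2]$ such that $z^\infty(\xi_1')=\bar z+\delta$, $z^\infty(\xi_2')=\bar z-\delta$, and $|z^\infty-\bar z|\le\delta$ in between. For large $t$, the states between the two corresponding characteristics lie in the rectangle. Let $H(t)\geq0$ be the integral of $\eta\,\dd x$ between these curves. Then
\[
H'(t)=\Phi\big|_{\Gamma^+_{\xi_1'}}-\Phi\big|_{\Gamma^+_{\xi_2'}}+O\Big(V_+\big(m|_{\Gamma_1}\big)\Big).
\]
The last term tends to zero, while the difference of the first two is eventually below a negative constant. This contradicts $H\ge0$.
\end{proof}

\subsection{Compression: proofs of Theorems~\ref{T3} and~\ref{T4}}\label{s43}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $V^\uparrow$ and $V^\downarrow$ be the positive and negative variations of $s_0$ on $[x_1,\infty)$. For a global solution, \eqref{char} and Proposition~\ref{mono} give
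\[
z_0(x_1)-a_*V^\downarrow\le z^\infty(x_1)\le z^\infty(x_2)\le z_0(x_2)+a_*V^\uparrow .
\]
This proves the criterion.

For optimality, take $u_0=0$ and $P_0$ constant. Let $s_0$ decrease on $[x_1,x_2]$ and be constant on either side. These data are a stationary solution, and $z_0(x_1)-z_0(x_2)=\int a\,|\dd s_0|$. By choosing $P_0$ suitably and the variation of $s_0$ small, we can make $a$ as close to $a_*$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Suppose that the solution is global and $r(0,x_*)<-N_+(x_*)$, where $r=r_+$. Put $y=\nu\alpha=r-Bs'$, $J=\partial_\xi x(t,\xi)$ and $W=j_+J/\nu$. By Appendix~\ref{appB}, along forward characteristics
\begin{equation}\label{ric}
\frac{\dd r}{\dd m}=-Ay^2+\kappa s'y+B_ss'^2+Bs'',\qquad\frac{\dd\ln W}{\dd m}=Ay-\frac{\kappa s'}2 .
\end{equation}

\emph{Step 1: the nearby characteristics are confined.} By hypothesis there is $\delta>0$ such that $r(0,x_*)<-N-K/\delta$, where
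\[
N=K\sup_{m_*\le m\le m_*+\delta}\big(|s'|+|s''|^{1/2}\big).
\]
Choose $\delta'<\delta$ and $x^*>x_*$ such that $r(0,\xi)<-N-K/\delta'$ and $m(0,\xi)+\delta'\le m_*+\delta$ for all $\xi\in[x_*,x^*]$.

Suppose that $m_*\le m\le m_*+\delta$ and $r<-N$. The definition of $K$ gives
\[
|y|\ge|r+N|+\frac{\kappa|s'|}A+\Big(\frac{|B_s|s'^2+B|s''|}A\Big)^{1/2}.
\]
Hence $\dd r/\dd m\le-A(r+N)^2\le-(r+N)^2/K$. Since $r$ stays finite, each $\Gamma^+_\xi$ with $\xi\in[x_*,x^*]$ crosses a mass less than $\delta'$. It is therefore confined, and $r\le-N-K/\delta'$ along it.

\emph{Step 2: the compression survives in the limit.} In this step the constants also depend on $N$, $\delta'$ and the data on $[x_*,x^*]$. Since $|Bs'|\le N$, we have $c\le y/r\le2$ on these characteristics. By \eqref{ric} and \eqref{AB},
\[
\frac{\dd\ln|Wr|}{\dd m}=ABs'\,\frac yr-\frac{\kappa s'}2+\frac{\kappa s'y+B_ss'^2+Bs''}r=O(1).
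\]
Only a bounded mass is crossed, so $c\le|Wr|\le C$. Thus $Wy\le-c$ and $W\le C$. Using $s_x=n\cosh\ph\,s'$, we obtain
\[
\partial_\xi z=J(j_+\alpha+as_x)=Wy+W\,\frac{\nu an\cosh\ph}{j_+}\,s'\le-c+CF .
\]
Integrate over $\xi\in[x_*,x^*]$ and average in time. Lemma~\ref{mom} and dominated convergence give $z^\infty(x^*)<z^\infty(x_*)$, contrary to Proposition~\ref{mono}.
\end{proof}

\subsection{Spreading and transmission of incoming waves}\label{s44}

\begin{lemma}\label{spread}
There is $c_0\in(0,1]$ with the following property. Let $b_1<b_2$ and $M<m(0,b_1)$, and suppose that $\Gamma^-_{b_1}$ and $\Gamma^-_{b_2}$ reach $m=M$ at times $T_1$ and $T_2$. Suppose that their states at equal values of $m\in[M,m(0,b_1)]$ satisfy
\[
w_2-w_1\ge\delta>0,\qquad z_2-z_1\le c_0\delta,\qquad F_1,F_2\le F^\flat .
\]
Then $T_2-T_1\ge c_0\,\delta\,T_1/F^\flat$.
\end{lemma}
\begin{proof}
At fixed $s$ we have $\dd\ln(an)=(1+\kappa)\,\dd F/a$. Therefore
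\[
\partial_w\ln\Lambda_-=-\frac{g\cosh\ph}{aj_-},\qquad \partial_z\ln\Lambda_-=\frac{(1+a^2+\kappa)\cosh\ph-2a\sinh\ph}{2aj_-}.
\]
The first expression is at most $-c/F$, and the second lies in $(0,C/F]$. Integrate along the segment from $(z_1,w_1)$ to $(z_2,w_2)$. If $c_0$ is small, this gives $1/\Lambda_{-,2}\ge(1+c_0\delta/F^\flat)/\Lambda_{-,1}$. Now integrate over $m\in[M,m(0,b_1)]$.
\end{proof}

Next we compare the solution with an equilibrium. For constants $\hat\ph\in\R$ and $\hat\ell\in[-\infty,\infty)$, put $\hat F(m)=F(\hat\ell+s(m))$, and let $\hat a(m)$ be the corresponding sound speed. The \emph{deviation} from $(\hat\ph,\hat\ell)$ is
\[
U=(\zeta,\omega)=(z-\hat\ph-\hat F,\ w-\hat\ph+\hat F),\qquad|U|=\max\{|\zeta|,|\omega|\}.
\]
Let $\kappa_0=(\gamma-1)/2$, so that $0<\kappa\le\kappa_0$. By \eqref{char} and \eqref{thermo},
\begin{equation}\label{dev}
L_+\zeta=(a-\hat a)L_+s,\qquad L_-\omega=-(a-\hat a)L_-s,\qquad|a-\hat a|\le\kappa_0|U| .
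\end{equation}
Put $C_1=e^{\kappa_0\TV(s)}$. Since $F'/F\le\kappa_0$, we have $\hat F(m)\le C_1\hat F(m')$ for all $m$ and $m'$.

\begin{lemma}\label{trans}
Let $M'<M$ and $\hat\ell>-\infty$. Suppose that $|U(t,M)|\le\delta$ for $T_1\le t\le T_2$, where
\[
2C_1^2\delta\le\hat F(M),\qquad T_2-T_1\ge C_2(M-M')\hat F(M)^{-\sigma},
\]
and $C_2$ is a sufficiently large constant. Then the backward characteristic through $(T_1,M)$ reaches $m=M'$, and $|U|\le C_1\delta$ at that point.
\end{lemma}
\begin{proof}
The backward characteristic leaving $(T_1,M)$ meets the forward characteristic arriving at $(T_2,M)$ at some mass $M''<M$. Together with the segment on $m=M$, these curves bound a triangle $\mathcal T$. From any point of $\mathcal T$, both characteristics can be followed inside $\mathcal T$, in the direction of increasing $m$, up to that segment.

Let $\mathcal N(m)$ be the supremum of $|U|$ over the points of $\mathcal T$ with mass coordinate at least $m$. By \eqref{dev},
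\[
\mathcal N(m)\le\delta+\kappa_0\int_m^M\mathcal N|s'|\,\dd m .
\]
Gronwall's inequality gives $|U|\le C_1\delta$ in $\mathcal T$. So $F\ge\hat F(M)/(2C_1)$ and $\Lambda_\pm\ge c\hat F(M)^\sigma$ in $\mathcal T$. Thus $T_2-T_1\le C(M-M'')\hat F(M)^{-\sigma}$, and $M''\le M'$ if $C_2\ge C$.
\end{proof}

\subsection{The far field: proof of Theorem~\ref{T2}(i) and (iii)}\label{s45}
The limits $s_\pm$ exist because $s$ has finite variation. By Proposition~\ref{mono} and \eqref{tails}, the limits $z_+$ and $w_-$ exist, and
\begin{equation}\label{star}
z_*:=\lim_{\xi\to-\infty}z^\infty\le z^\infty\le z_+,\qquad w_-\le w^\infty\le w_*:=\lim_{b\to\infty}w^\infty .
\end{equation}
If no characteristic is confined, then $m_\pm=\pm\infty$. In that case $\xi\to-\infty$ and $b\to\infty$ along every particle path.

\begin{proposition}\label{limits}
The limits $w_+$ and $z_-$ exist.
\end{proposition}
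\begin{proof}
Suppose that $\underline w:=\liminf_{x\to\infty}w_0<\overline w:=\limsup_{x\to\infty}w_0$. The limit of $m$ along $\Gamma_b^-$ is nondecreasing in $b$. If it tended to $m_+$ as $b\to\infty$, then $w^\infty-w_0$ would tend to zero, and $w_0$ would converge. Hence, for $M$ close to $m_+$, every backward characteristic that starts in $m>M$ reaches $m=M$.

Fix $w^\circ\in(\underline w,\overline w)$ and a small $\delta>0$. Choose such an $M$ with $\varepsilon:=a_*V_+(M)\le c_0\delta/4$. In the region $m\ge M$,
\[
|z-z^\infty(\xi)|\le\varepsilon,\qquad|w-w_0(b)|\le\varepsilon .
\]
By Proposition~\ref{mono}, $z(t_2,m)\le z(t_1,m)+2\varepsilon$ in this region whenever $t_2\ge t_1$. Also $z^\infty(\xi(t,M))$ decreases to a limit $z_M$ as $t\to\infty$, and $z_M\ge\overline w-2\varepsilon$ because $z>w$.

There are arbitrarily large $b_1<b_2$ with $w_0(b_1)=w^\circ$, $w_0(b_2)=w^\circ+2\delta$, and $w^\circ\le w_0\le w^\circ+2\delta$ in between. Lemma~\ref{spread} applies to them with $F^\flat=F^\sharp$. Since all speeds are less than $1$, $T_1\to\infty$ as $b_1\to\infty$. So we obtain arbitrarily long and late intervals $[T_1,T_2]$ on which
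\begin{equation}\label{plateau}
|z(t,M)-z_M|\le\delta,\qquad|w(t,M)-w^\circ|\le3\delta .
\end{equation}
On these intervals $F\ge(\overline w-w^\circ)/4$ if $\delta$ is small. Hence $\int_0^\infty P(t,M)\,\dd t=\infty$. By Lemma~\ref{mom} no characteristic is confined, and so $z_M=z_*>w^\circ$.

Define $(\hat\ph,\hat\ell)$ by
\[
\hat\ph+F(\hat\ell+s_+)=z_*,\qquad\hat\ph-F(\hat\ell+s_+)=w^\circ .
\]
This pair does not depend on $\delta$. By \eqref{plateau}, the deviation from it is $O(\delta)$ on the intervals above. Choose $M'<M$ with $V_-(M')\le\delta$. Then $w(t,M')=w_*+O(\delta)$ for large $t$, by \eqref{tails}. Apply Lemma~\ref{trans} and let $\delta\to0$. We obtain
\[
w_*=\hat\ph-F(\hat\ell+s_-).
\]
As $w^\circ$ increases, $\hat\ph$ increases strictly and $\hat\ell$ decreases. So this identity cannot hold for all $w^\circ\in(\underline w,\overline w)$, a contradiction.
\end{proof}

The next proposition completes the proof of part (i).

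\begin{proposition}\label{ineq}
Inequality \eqref{far} holds. If $(P_-,u_-)=(P_+,u_+)=(\bar P,\bar u)$, then $z^\infty\equiv z_+$ and $w^\infty\equiv w_-$. If in addition $\bar P>0$, then no characteristic is confined.
\end{proposition}
\begin{proof}
Let $o(1)$ denote terms that tend to zero as $M\uparrow m_+$ and $M'\downarrow m_-$, uniformly in $t$. By \eqref{Linf}, \eqref{tails} and \eqref{star},
\[
w(t,M)=w_++o(1),\qquad z(t,M')=z_-+o(1),\qquad w(t,M')\ge w_--o(1).
\]

\emph{Case 1: no characteristic is confined.} For large $t$, the state $(z,w,s)$ is $(z_*,w_+,s_+)+o(1)$ on $m=M$, and $(z_-,w_*,s_-)+o(1)$ on $m=M'$. By Lemma~\ref{mom}, the two limiting states have the same pressure. Call the corresponding value $\ell_*$. By \eqref{star}, $\ell_*\le\ell_{\min}$. The two particle paths do not cross, so
\begin{equation}\label{order}
w_++F(\ell_*+s_+)=\frac{z_*+w_+}2\ \ge\ \frac{z_-+w_*}2=z_--F(\ell_*+s_-).
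\end{equation}
Replacing $\ell_*$ by $\ell_{\min}$ gives \eqref{far}. The left side of \eqref{order} is at most $\ph_+$, and the right side is at least $\ph_-$. So if $\ph_+=\ph_-$, then $z_*=z_+$ and $w_*=w_-$. By \eqref{star}, $z^\infty$ and $w^\infty$ are then constant.

\emph{Case 2: some characteristic is confined.} By Lemma~\ref{mom}, the mean speeds of the paths $m=M$ and $m=M'$ over long times are $\tanh w_++o(1)$ and $\tanh z_-+o(1)$. Hence $w_+\ge z_-$. This says that $\ph_+-\ph_-\ge\sum_\pm F(\ell_\pm+s_\pm)$, which implies \eqref{far}.

If $\ph_+=\ph_-=\bar\ph$, it also forces $P_\pm=0$, so that $z_\pm=w_\pm=\bar\ph$. It remains to show that $z^\infty\ge\bar\ph$. A confined $\Gamma_\xi^+$ lies to the right of the path $m=M'$, on which $\ph\ge\bar\ph-o(1)$. Lemma~\ref{mom} then gives $z^\infty(\xi)\ge\bar\ph$. Along an unconfined $\Gamma_\xi^+$ we have $z>w\to w_+=\bar\ph$, which gives the same bound.
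\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
By \eqref{far} and $z_->w_+$, there is a finite $\ell_*\le\ell_{\min}$ such that
\[
w_++F(\ell_*+s_+)=z_--F(\ell_*+s_-)=:\ph_* .
\]
On $[-1,1]$ take $(\ph_0,\ell_0)=(\ph_*,\ell_*)$, and let $s_0$ pass monotonically from $s_-$ to $s_+$. On $[1,\infty)$ take $s_0=s_+$ and $w_0=w_+$, and let $z_0$ be nondecreasing with limit $z_+$. Treat $(-\infty,-1]$ symmetrically, making the data smooth and constant near $x=\pm1$.

The right part evolves by $z_t+\lambda_+(z,w_+)z_x=0$. Its solution is global because $\partial_z\lambda_+>0$ and $z_0'\ge0$. The left part is similar. Both simple waves move away from the middle part, which is carried along at the speed $\tanh\ph_*$.
\end{proof}

\subsection{Rigidity: proof of Theorem~\ref{T2}(ii)}\label{s46}
If $P_0$ and $u_0$ are constant, then the translates of the data by $u_0t$ form a global solution.

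Conversely, suppose that the solution is global. Let $(\bar\ph,\bar\ell)$ correspond to $(\bar u,\bar P)$, and let $U=(\zeta,\omega)$ be the deviation from this equilibrium. Put $\bar F=F(\bar\ell+s_+)$. By Proposition~\ref{ineq}, $\zeta\to0$ along every forward characteristic and $\omega\to0$ along every backward one.

\smallskip\emph{Step 1: the incoming wave controls the solution.} Let $\mathcal D_b$ be the closed region to the right of $\Gamma^-_b$, and put
\[
I=I(b)=\sup_{x\ge b}|\omega_0(x)| .
\]
Then $I(b)\to0$ as $b\to\infty$. From a point of $\mathcal D_b$, follow the forward characteristic to $t=\infty$ and the backward one to $t=0$. Both stay in $\mathcal D_b$, and $m$ increases along both. The Gronwall argument of Lemma~\ref{trans} gives $|U|\le C_1I$ in $\mathcal D_b$. By \eqref{dev}, at a point of $\mathcal D_b$ lying on $\Gamma^-_{b'}$,
\begin{equation}\label{small}
|\zeta|,\ |\omega-\omega_0(b')|\le\kappa_0C_1I\,V_+(m),\qquad|\omega|\le\kappa_0C_1I\,V_-(m).
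\end{equation}

Fix $\delta=1/(24C_1^2)$ and $\varepsilon=c_0\delta/8$. Fix $M'<M$ such that $\kappa_0C_1V_+(M)\le\varepsilon$ and $\kappa_0C_1V_-(M')\le\varepsilon$. Put $f(t)=\omega(t,M)$. From here on, constants may depend on $M$, $M'$ and $\bar P$.

\smallskip\emph{Step 2: two properties of $f$.} Let $b$ be large with $I=I(b)>0$, and let $(t_1,M)\in\mathcal D_b$ and $t_2>t_1$. We claim the following.
\begin{enumerate}
\item[(a)] If $f(t_2)-f(t_1)\ge\delta I$, then $t_2-t_1\ge c\,t_1I/(\bar F+I)$.
\item[(b)] Let $I/2\le|\omega^\circ|\le2I$, with $\omega^\circ<0$ if $\bar P=0$. If $|f-\omega^\circ|\le3\delta I$ on $[t_1,t_2]$, then $t_2-t_1<C_3(\bar F+I)^{-\sigma}$.
\end{enumerate}

For (a), compare the backward characteristics through $(t_1,M)$ and $(t_2,M)$ at equal values of $m\ge M$. By \eqref{small},
\[
w_2-w_1\ge\delta I-4\varepsilon I\ge\delta I/2,\qquad z_2-z_1\le2\varepsilon I\le c_0\delta I/2 .
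\]
Also $F\le C_1(\bar F+I)$ in $\mathcal D_b$. So (a) follows from Lemma~\ref{spread}.

For (b), define a second equilibrium by
\[
\hat\ph=\bar\ph+\omega^\circ/2,\qquad F(\hat\ell+s(M))=F(\bar\ell+s(M))-\omega^\circ/2 .
\]
For large $b$ we have $\hat F(M)\ge I/4$ and $\hat F(M)\geq c(\bar F+I)$. On $m=M$, the deviation from $(\hat\ph,\hat\ell)$ is $(\hat\zeta,\hat\omega)=(\zeta,\omega-\omega^\circ)$. It has size at most $3\delta I$ on $[t_1,t_2]$. If (b) failed for a large $C_3$, Lemma~\ref{trans} would give a point of $\mathcal D_b$ on $m=M'$ with $|\hat\omega|\le3C_1\delta I\le I/8$. At that point
\[
\omega-\hat\omega=\frac{\omega^\circ}2+\big[F(\bar\ell+s)-F(\hat\ell+s)\big],
\]
and both terms on the right have the sign of $\omega^\circ$. So $|\omega|\ge I/8>\varepsilon I$, contrary to \eqref{small}.

\smallskip\emph{Step 3: if $\bar P>0$, the incoming wave decays like $1/t$.} No characteristic is confined, so $b(t,M)\to\infty$. The function $I_t=I(b(t,M))$ therefore decreases to zero. Put $L_1=C_3\bar F^{-\sigma}$, $k=\lceil3/\delta\rceil$ and $L_2=kL_1$. We show that, for a large constant $C_4$ and all large $t$,
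\begin{equation}\label{contr}
tI_t\ge C_4\quad\Longrightarrow\quad I_{t+L_2}\le\tfrac78I_t .
\end{equation}

Write $I=I_t$. By (a), if $C_4$ is large, then
\begin{equation}\label{almost}
f(t_2)<f(t_1)+\delta I\qquad\text{whenever }t\le t_1\le t_2\le t_1+L_2 .
\end{equation}
Suppose that $|f(t')|\ge3I/4$ for some $t'\ge t+L_2$. If $f(t')>0$, then $f\ge I/2$ on $[t'-L_2,t']$. If $f(t')<0$, then $f\le-I/2$ on $[t',t'+L_2]$.

Divide this interval into $k$ pieces of length $L_1$. Since $|f|\le3I/2$, one piece $[t_1,t_2]$ satisfies $f(t_1)-f(t_2)\le3I/k\le\delta I$. By \eqref{almost}, $|f-f(t_1)|\le2\delta I$ on that piece, which contradicts (b). Hence $|f|<3I/4$ on $[t+L_2,\infty)$. Then \eqref{small} gives $I_{t+L_2}\le(3/4+\varepsilon)I$, and \eqref{contr} follows.

Along a progression $t_i=t_0+iL_2$ with $t_0$ large, \eqref{contr} yields $t_{i+1}I_{t_{i+1}}\le\max\{t_iI_{t_i},2C_4\}$. Therefore $I_t\le C/(1+t)$. By \eqref{small},
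\begin{equation}\label{out}
|\zeta(t,M_1)|\le\frac{C\,V_+(M_1)}{1+t}\qquad\text{for all }M_1\ge M,\ t\geq0 .
\end{equation}

\smallskip\emph{Step 4: the relative energy.} Let $\bar h(m)$ be the value of $h$ at $(\bar\ell,s(m))$, and put
\[
\mathcal E=E-\bar uG+\bar Pv-\frac{\bar h}{\cosh\bar\ph}.
\]
By \eqref{cons},
\begin{equation}\label{rel}
\mathcal E_t+\big[(P-\bar P)(u-\bar u)\big]_m=0 .
\end{equation}
We claim that $\mathcal E\ge0$, with equality only where $(P,u)=(\bar P,\bar u)$. With $\psi=\ph-\bar\ph$ and $p=(P-\bar P)/n$,
\[
\mathcal E\cosh\bar\ph=(h-p)\cosh\psi+pu\sinh\psi-\bar h .
\]
At fixed $s$ we have $\partial_Ph=1/n$ and $\partial_P^2(h^2)=2(1-a^{-2})/n^2$.

The sound speed is less than $1$ at all pressures strictly between $P$ and $\bar P$. This is clear if $\bar P=0$. If $\bar P>0$, it holds because $U\to0$ along each particle path, by Step~1. So $h^2$ is strictly concave between these pressures, and $\bar h^2\le h(h-2p)$, with equality only if $P=\bar P$. In particular $h-p>|p|$, and
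\[
(h-p)\cosh\psi-|p\sinh\psi|\ge\sqrt{(h-p)^2-p^2}=\sqrt{h(h-2p)}\ge\bar h .
\]
If $\mathcal E=0$, then $p=0$ and hence $\psi=0$. This proves the claim.

\smallskip\emph{Step 5: conclusion when $\bar P>0$.} The factors $P-\bar P$ and $u-\bar u$ have the signs of $\zeta-\omega$ and $\zeta+\omega$. Their product is thus positive only if $|\omega|<|\zeta|$, and it is always at most $C\zeta^2$. By \eqref{out}, the energy that leaves through $m=M_1$ during any time interval is at most $CV_+(M_1)^2$. By reflection, the energy that leaves through $m=-M_1$ is at most $CV_-(-M_1)^2$ for large $M_1$.

By Step~1, $\mathcal E\to0$ uniformly on $[-M_1,M_1]$ as $t\to\infty$. So \eqref{rel} gives
\[
\int_{-M_1}^{M_1}\mathcal E(0,m)\,\dd m\le C\big(V_+(M_1)^2+V_-(-M_1)^2\big).
\]
Letting $M_1\to\infty$ we obtain $\mathcal E(0,\cdot)\equiv0$. That is, $(P_0,u_0)\equiv(\bar P,\bar u)$.

\smallskip\emph{Step 6: $\bar P=0$ is impossible if the total mass is infinite.} By reflection we may assume that $m_+=\infty$. Now $F=(\zeta-\omega)/2>0$, so $I(b)>0$ for all $b$. There are arbitrarily large $b$ with $|\omega_0(b)|=I(b)=I$. Since $\omega_0(b)<\zeta_0(b)\le\varepsilon I$, we have $\omega_0(b)=-I$.

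Let $b_2>b$ be the first point where $\omega_0=-(1-2\delta)I$. In the part of $m\ge M$ between $\Gamma^-_b$ and $\Gamma^-_{b_2}$, \eqref{small} gives $|\zeta|\le\varepsilon I$ and $|\omega+I|\le3\delta I$. So $F\approx I$ and $\Lambda_-\approx I^\sigma$ there. The two characteristics therefore reach $m=M$ at times $t_1<t_2$, and
\[
t_1\ge c\,(m(0,b)-M)\,I^{-\sigma}.
\]
Also $f(t_2)-f(t_1)\ge\delta I$. By (a) and (b), $ct_1\le t_2-t_1<C_3I^{-\sigma}$. This is false for large $b$.

\smallskip\emph{Step 7: $\bar P=0$ is impossible if the total mass is finite.} All characteristics are now confined. By Step~1 and its reflection, $U\to0$ as $m\to m_\pm$, uniformly in $t$. So $\int\mathcal E\,\dd m$ is a positive constant, by \eqref{rel}. For the same reason, and since particle paths do not cross, $\tilde x=x-\bar ut$ is $o(t)$ uniformly on compact intervals of $m$.

Let $\chi\in C^1_c(m_-,m_+)$ be nonnegative, and put $\tilde G=G-\sinh\bar\ph$. By \eqref{cons},
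\[
\frac{\dd}{\dd t}\int\chi\,\tilde G\,\tilde x\,\dd m=\int\chi\big[\tilde G(u-\bar u)+Pv\big]\dd m+\int\chi'P\tilde x\,\dd m .
\]
The integral of the left side over $[0,T]$ is $o(T)$. So is that of the last term, because $\int_0^\infty P\,\dd t$ is bounded uniformly in $m$ by Lemma~\ref{mom}. Moreover $\tilde G(u-\bar u)\ge c\psi^2-CF^2$ and $Pv\geq0$. The time average of $F$ tends to zero on every particle path. Hence the time average of $\int\chi\psi^2\,\dd m$ tends to zero.

Finally, $\mathcal E\le C(F^2+\psi^2)$, the right side is bounded, and the total mass is finite. So the time average of $\int\mathcal E\,\dd m$ tends to zero. This contradiction completes the proof. \qed

\appendix
\section{The equation of state and the characteristic form}\label{appA}

From \eqref{eos},
\[
n=\gamma^{-1/(\gamma-1)}e^{\ell-(\gamma-1)s},\qquad h=1+\frac{\gamma P}{(\gamma-1)n}=1+e^{(\gamma-1)(\ell+s)} .
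\]
At fixed $s$ we have $\dd\rho=h\,\dd n=\mu\,\dd\ell$ and $\dd P=\gamma P\,\dd\ell$. Hence
\[
a^2=\frac{\gamma P}\mu=(\gamma-1)\frac{h-1}h,\qquad F=\int_{-\infty}^\ell a\,\dd\ell=\frac2{\sqrt{\gamma-1}}\operatorname{arcosh}\sqrt h .
\]
This gives \eqref{thermo}. Note also that $\kappa=(\gamma-1-a^2)/2$.

The first two equations of \eqref{euler} say that $\rho\,D\otimes D+P\,X\otimes X$ is divergence free. Since $\operatorname{div}D=X\ph$ and $\operatorname{div}X=D\ph$, this divergence equals
\[
(D\rho+\mu X\ph)\,D+(\mu D\ph+XP)\,X .
\]
So for both systems
\begin{equation}\label{frame}
D\ell+X\ph=0,\qquad D\ph+a^2X\ell=0,\qquad Ds=0 .
\end{equation}
It follows that $L_\pm\ph\pm aL_\pm\ell=0$ and $\operatorname{div}(nD)=0$. The last identity shows that $\dd m$ is closed, with $Dm=0$ and $Xm=n$. Since $\dd F=a(\dd\ell+\dd s)$, we obtain \eqref{char}. Writing the conservation laws in the coordinates $(t,m)$ gives \eqref{cons}.

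\section{The gradient equations for $C^1$ solutions}\label{appB}

Let $\vartheta=\dd\ph+a\,\dd\ell=\dd z-a\,\dd s$. Then $\vartheta(L_+)=0$. Since $\partial_x=j_+X-\sinh\ph\,L_+$, we have $\alpha=\vartheta(X)=X\ph+aX\ell$. In the same way $\beta=X\ph-aX\ell$. By \eqref{frame},
\[
X\ph=-D\ell=\frac{\alpha+\beta}2,\qquad aX\ell=\frac{\alpha-\beta}2,\qquad D\ph=-a\,\frac{\alpha-\beta}2,\qquad L_+\ell=-\beta .
\]

In the $C^1$ coordinates $(t,\xi)$ we have $\vartheta=j_+J\alpha\,\dd\xi$, where $J=\partial_\xi x$. Stokes' formula $\oint\vartheta=\iint\dd a\wedge\dd\ell$ holds for $C^1$ functions, and $\dd a\wedge\dd\ell=\kappa a\,\dd s\wedge\dd\ell$. Applying it to coordinate rectangles shows that $j_+J\alpha$ is $C^1$ in $t$, with
\[
L_+(j_+J\alpha)=j_+J\,\kappa a\,(\dd s\wedge\dd\ell)(L_+,X)=j_+J\,\frac\kappa2(\alpha+\beta)L_+s .
\]
From $\partial_tJ=J\,\partial_x\lambda_+$ we obtain
\[
L_+\ln(j_+J)=\operatorname{div}L_+=X\ph+aD\ph+Xa=g\alpha+\frac{1+a^2-\kappa}2\,\beta+\kappa L_+s .
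\]
Therefore
\begin{equation}\label{alpha}
L_+\alpha=-g\alpha^2-\frac{1+a^2-\kappa}2\,\alpha\beta+\frac\kappa2(\beta-\alpha)L_+s .
\end{equation}

For both systems $\partial_\ell\ln\nu=-(1+a^2-\kappa)/2$. For \eqref{eos} we have $\nu^2=a^3/(\gamma P)$, so $\partial_s\ln\nu=3\kappa/2$. Hence
\begin{equation}\label{nualpha}
\begin{aligned}
L_+(\nu\alpha)&=-g\nu\alpha^2+\kappa\nu\alpha\,L_+s-\frac{\kappa\nu}2\,L_+s\,L_+\ell,\\
L_+\ln\frac{j_+J}\nu&=g\alpha-\frac\kappa2L_+s .
\end{aligned}
\end{equation}

For $s=0$ and $\ell=\ln n$, \eqref{alpha} and \eqref{nualpha} give \eqref{isen}. For \eqref{eos}, divide \eqref{nualpha} by $L_+m=an$. The term containing $L_+\ell$ becomes $-B_\ell\,s'\,\dd\ell/\dd m$. It cancels when $\dd(Bs')/\dd m$ is added, and \eqref{ric} follows.

\end{document}
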